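\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}\def\P{{\mathbb P}}\def\B{{\mathbb B}}
\def\D{{\mathcal D}}\def\O{\mathrm{O}}\def\SL{\mathrm{SL}}
\def\e{\mathbf{e}}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}

\begin{document}

\title{Janus-like modular varieties of type IV and ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We explain the Janus-like phenomenon, in which an arithmetic quotient of
a domain of type IV is birational to a ball quotient in a way that
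respects the branch divisors. In dimension $n\geq3$, we prove that the two
uniformizations are always joined by an explicit one-parameter family of
integrable systems of rank $n+2$, and that the branch orders are recorded
by a reflective modular form of weight $n+2$. We deduce that the
phenomenon occurs exactly for $n=3,4,5,6$, and for only finitely many
lattices with $n\geq4$. In particular, the Picard--Fuchs system of
$(3,6)$-$K3$ surfaces deforms to a system containing the uniformizing
equation of Allcock, Carlson, and Toledo for cubic surfaces. We express
the latter equation in terms of a modular form of weight $18$ and the
theta lift of a Jacobi form of weight $-2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Varieties with two uniformizations}
A moduli space may be uniformized by two different Hermitian symmetric
domains. The basic example is due to Hunt and Weintraub
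\cite{Hun90,HW94}, who called such varieties \emph{Janus-like}. The blow-up
of the Segre cubic at its ten nodes compactifies both the Siegel modular
threefold of level two and a ball quotient. The ten exceptional divisors
are the branch divisors of the first structure and the boundary divisors
of the second.

Maeda and Nagano \cite{MN26} recently worked out an analog in dimension
four, following a suggestion in \cite{ACT02}. They compare the period
space of double planes branched along six lines \cite{MSY92} with the
ball quotient for marked cubic surfaces \cite{ACT02}, and determine a
large common open subset. As they point out, this does not identify the
orbifold structures or the automorphic line bundles. They propose an
automorphic description of the comparison as a further direction.

In both examples the two period mappings come from different families of
varieties, and the comparison passes through a configuration space. This
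leaves two questions. How are the two period mappings related? In which
dimensions can the phenomenon occur? We answer both.

\subsection{Uniformizing equations}
A ball quotient carries a flat projective connection, or equivalently a
linear system of rank $n+1$. A quotient of type IV carries a flat
conformal structure and a linear system of rank $n+2$. Sasaki and Yoshida
studied general systems of rank $n+2$ through a conformal structure and a
cubic form \cite{SY89}. They also found the system of rank five for cubic
surfaces in algebraic coordinates \cite{SY99}. Projective connections with
poles along arrangements are studied in \cite{CHL05}.

Our method is to decompose the projective connection of the ball with
respect to the conformal structure of the domain of type IV. The pieces
turn out to be orthogonal modular forms.

\subsection{Overview of the results}
Section~\ref{sec:main} contains three theorems. The first places the two
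uniformizing equations in one family. The second determines the possible
dimensions. The third makes the family explicit for six lines and cubic
surfaces.

\section{Main results}\label{sec:main}

\subsection{One family containing both uniformizations}
Let $L$ be an even lattice of signature $(2,n)$ with $n\geq3$, and let
$\D$ be its domain of type IV. Let $\Gamma\subset\O^+(L)$ be a subgroup of
finite index containing $-1$, and put $X=\D/\Gamma$. A \emph{root} is a
primitive negative vector $r\in L$ whose reflection lies in $\Gamma$. The
divisor $H=r^\perp\subset\D$ is its \emph{mirror}. The ramification
divisors of $\D\to X$ are the mirrors, and they have index two
\cite[Section~2]{GHS07}.

Let $\Gamma'\subset\mathrm{PU}(1,n)$ be a lattice, arithmetic or not, and
let $\overline Y$ be the toroidal compactification of $\B^n/\Gamma'$ (see
\cite{Mok12}).

\begin{defn}\label{def:face}
A \emph{ball face} of $X$ is a birational map
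$\varphi:X\dashrightarrow\overline Y$ which contracts no divisor, such
that a prime divisor of $X$ is a branch divisor of $\D\to X$ if and only if
its image is a boundary divisor or a branch divisor of
$\B^n\to\B^n/\Gamma'$. For a mirror $H$, let $p_H\in\{2,3,\ldots,\infty\}$ be
the branch order of its image in $\overline Y$, with $p_H=\infty$ at the
boundary. Put
\[
\kappa_H=1-2/p_H.
\]
\end{defn}

We use flat coordinates $z_1,\ldots,z_n$ for the conformal structure of
$\D$, and write $[\ ]_0$ for the trace-free part of a symmetric tensor.
Repeated indices are summed. The conventions are recalled after this
section.

\begin{thm}\label{thm:A}
Let $\varphi$ be a ball face of $X$.
\begin{enumerate}
\item There is a modular form $\Phi$ of weight $n+2$ with divisor
$\sum_H\kappa_HH$. The automorphic line bundles of weight one satisfy
$\varphi^*\mathcal L_{\B}=2\mathcal L$ in $\mathrm{Cl}(X)\otimes\Q$.
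\item There is a unique meromorphic trace-free cubic form $F$, modular of
weight one and holomorphic off the mirrors, with polar part
$-\kappa_H[dz_n^3]_0/z_n$ along each mirror $H=\{z_n=0\}$. The projective
connection of the ball is represented by the Christoffel symbols
\begin{equation}\label{eq:Pi}
\Pi_{ij}^k=F_{ijk}-\frac1{n+2}\,\delta_{ij}\,\partial_k\log\Phi .
\end{equation}
\item For every $t\in\C$, the system
\begin{equation}\tag{$\mathcal E_t$}
\Bigl[\partial_i\partial_ju-tF_{ijk}\,\partial_ku
+\frac tn(\partial_kF_{ijk})\,u-\frac{t^2}{n-2}F_{ikl}F_{jkl}\,u\Bigr]_0=0
\end{equation}
for functions $u$ of weight $-1$ is $\Gamma$-invariant and integrable of
rank $n+2$ off the mirrors. The solutions of $\mathcal E_0$ are the
homogeneous coordinates of $\D$. The system $\mathcal E_1$ has an invariant
subsystem of rank $n+1$, whose solutions are the homogeneous coordinates of
$\B^n$, pulled back by $\varphi$.
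\end{enumerate}
\end{thm}

Conversely, if $F$ and $\Phi$ exist, then \eqref{eq:Pi} is automatically
projectively flat (Proposition~\ref{prop:dec}).

\subsection{The possible dimensions}

\begin{thm}[{Theorem~\ref{thm:bound}, Proposition~\ref{prop:examples}}]
\label{thm:B}
A modular variety of type IV of dimension $n\geq3$ with a ball face exists
if and only if $n\leq6$. Up to scaling, only finitely many lattices $L$
with $n\geq4$ occur.
\end{thm}

\begin{rem}
The condition on divisors in Definition~\ref{def:face} is used throughout.
Theorem~\ref{thm:B} says nothing about weaker coincidences, such as
birational maps under which a mirror becomes an unramified divisor of the
ball quotient. We also do not list the finitely many lattices.
\end{rem}

\subsection{Six lines and cubic surfaces}
Let $L=U^{\oplus2}\oplus A_1(-1)^{\oplus2}$. Let $\Gamma\subset\O^+(L)$ be
generated by the group of \cite{MSY92} for six ordered lines and by the Gale
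involution. The Baily--Borel compactification of $X$ is $\P^4$. Let $v_8$
and $\widetilde v_{10}$ be the modular forms of \cite{NU22}, in the notation
of \cite{MN26}. They vanish where the six lines touch a conic and where
three of them are concurrent, respectively. Let $\phi_{-2,1}$ and
$\phi_{0,1}$ be the weak Jacobi forms of \cite{EZ85}.

\begin{thm}\label{thm:C}
The period mapping of cubic surfaces gives a ball face of $X$. For this
face, $\Phi^3=v_8\widetilde v_{10}$, and $F$ is the theta lift
\eqref{eq:lift} of
\[
\phi=-\frac1{12}\bigl(\phi_{-2,1}(\tau,z_1)\phi_{0,1}(\tau,z_2)
+\phi_{0,1}(\tau,z_1)\phi_{-2,1}(\tau,z_2)\bigr).
\]
Thus $\mathcal E_0$ is the Picard--Fuchs system of $(3,6)$-$K3$ surfaces,
and $\mathcal E_1$ contains the uniformizing system of cubic surfaces.
\end{thm}

A projective connection determines its developing map up to a projective
transformation. Hence Theorem~\ref{thm:C} describes the periods of a cubic
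surface in terms of the periods of the corresponding $K3$ surface, using
only modular forms.

\subsection{Organization of the paper}
Sections~\ref{sec:conn}, \ref{sec:dim}, and~\ref{sec:cubic} prove
Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:C}, respectively. The
examples in dimensions five and six are constructed in
Appendix~\ref{app}.

\section*{Notation and preliminaries}

\noindent\textbf{Flat charts.}
Let $e,e'\in L_\C$ be isotropic with $(e,e')=1$, and put
$M=\langle e,e'\rangle^\perp$. The map
\[
\zeta\longmapsto Z=e'+\zeta-\tfrac12(\zeta,\zeta)e\qquad(\zeta\in M)
\]
gives a local section of the affine cone over $\D$, called a \emph{flat
chart}. In orthonormal coordinates $z_i$ on $M$ we have
$(dZ,dZ)=\sum dz_i^2$. Two flat charts are related by $\widetilde Z=j^{-1}Z$
for a function $j$. Near a point of a mirror we use a chart in which the
reflection is $z_n\mapsto-z_n$. We write $\e(x)=e^{2\pi ix}$.

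\noindent\textbf{Modular tensors.}
A function of weight $k$ is a function on the cone which is homogeneous of
degree $-k$. A \emph{modular tensor} of weight $k$ assigns to $Z$ a
multilinear form on $Z^\perp/\C Z$, equivariantly under $\Gamma$ and
homogeneously of degree $-k$. Its components are its values on the vectors
$\partial_iZ$. An invariant tensor field on $\D$ with $p$ lower and $q$
upper indices has weight $p-q$. The \emph{type} of a tensor is the partition
$\lambda=(\lambda_1,\lambda_2,\ldots)$ labeling the irreducible
$\O(n)$-module in which it takes values. Trace-free cubic forms have type
$(3)$.

A modular form $\Phi$ of weight $k$ with a $\Q$-divisor $E$ means an $N$-th
root of a meromorphic modular form of weight $Nk$ with divisor $NE$, for some
$N>0$.

\noindent\textbf{Projective connections.}
A \emph{projective connection} is locally a torsion-free connection
$\Pi_{ij}^k$, taken modulo tensors $\delta_{ik}b_j+\delta_{jk}b_i$. It is
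\emph{flat} if it is locally the pullback of that of $\P^n$ by a developing
map. For $n\geq3$, this is equivalent to the vanishing of its projective Weyl
tensor.

\section{Projective connections on domains of type IV}\label{sec:conn}

\subsection{A vanishing lemma}
Ma \cite{Ma22} proved a stronger vanishing theorem for lattices of Witt
index two. The following version suffices here.

\begin{lem}\label{lem:van}
A holomorphic modular tensor of type $\lambda$ and weight $k$ is zero if
$0<k\leq\lambda_1$.
\end{lem}

\begin{proof}
Let $V\subset L_\Q$ have signature $(2,2)$ and nonsquare discriminant. Its
stabilizer acts on the corresponding subdomain $\mathbb H^2$ as an
irreducible lattice. Along this subdomain, $Z^\perp/\C Z$ is the sum of two
isotropic lines and the constant space $V_\C^\perp$. Give these summands the
degrees $1,-1,0$. The part of degree $\lambda_1$ of our tensor is a vector of
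modular forms of weight $(k+\lambda_1,k-\lambda_1)$. One weight is positive
and the other is not, so this part vanishes \cite[Chapter~I, \S4]{Fre90}.

By weak approximation, such $V$ are dense among the real subspaces of
signature $(2,2)$. Hence, at each point, the part of degree $\lambda_1$
vanishes for all $\mathrm{SO}(n,\R)$-conjugates of the grading. Each
irreducible $\mathrm{SO}(n)$-summand of the module has a nonzero part of
this degree, so the tensor is zero.
\end{proof}

\subsection{Decomposition of a projective connection}
Let $H\mapsto\kappa_H\in\Q$ be a $\Gamma$-invariant function on the mirrors.
A $\Gamma$-invariant meromorphic projective connection on $\D$ has
\emph{exponents $\kappa$} if it is holomorphic off the mirrors and, near a
general point of each mirror $H$, is represented by
\begin{equation}\label{eq:pole}
-\frac{\kappa_H}{z_n}\,dz_n^2\otimes\partial_n+(\text{holomorphic terms}).
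\end{equation}

\begin{lem}\label{lem:face}
A ball face defines a flat projective connection with exponents
$\kappa_H=1-2/p_H$.
\end{lem}

\begin{proof}
The map $\varphi$ is an open immersion outside a subset of codimension two.
Pull back the projective connection of the ball. By
Definition~\ref{def:face} and Hartogs' theorem, the result is holomorphic off
the mirrors.

Near a general point of the image of $H$, there are affine coordinates
$(y,w)\in\C^{n-1}\times\C$ on the ball such that $(y,w^{p_H})$ are
coordinates on $\overline Y$. If $p_H=\infty$, replace $w^{p_H}$ by $e^w$.
The last coordinate pulls back to $x^2$, where $x$ is $z_n$ times an even
unit, and $y$ is even in $z_n$. The developing map is $(y,x^{2/p_H})$ or
$(y,2\log x)$. In the coordinates $(y,x)$ the connection is therefore
$-\kappa_Hx^{-1}dx^2\otimes\partial_x$. By parity, $\partial_x$ is proportional
to $\partial_n$ along $H$. This gives \eqref{eq:pole}.
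\end{proof}

\begin{prop}\label{prop:dec}
A flat projective connection with exponents $\kappa$ exists if and only if
there exist a modular form $\Phi$ of weight $n+2$ with divisor
$\sum\kappa_HH$ and a cubic form $F$ with the properties in
Theorem~\ref{thm:A}(2). In this case $F$ is unique, and the connection is
\eqref{eq:Pi}.
\end{prop}

\begin{proof}
In a flat chart, a projective connection has a unique representative
\[
\Pi_{ij}^k=F_{ijk}+G_{ijk}+\delta_{ij}a_k,
\]
with $F$ of type $(3)$ and $G$ of type $(2,1)$. The Levi-Civita connection of
$j^{-2}\sum dz_i^2$ is projectively equivalent to
$\delta_{ij}\partial_k\log j$. So $F$ and $G$ are modular tensors of weight
one, while $a=a_kdz_k$ transforms like the logarithmic differential of a
function of weight $-1$. The polar part \eqref{eq:pole} is totally symmetric.
Decomposing it, we find that \eqref{eq:pole} is equivalent to
\begin{equation}\label{eq:res}
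F\sim-\kappa_H\frac{[dz_n^3]_0}{z_n},\qquad G\sim0,\qquad
a\sim-\frac{\kappa_H}{n+2}\frac{dz_n}{z_n}
\end{equation}
modulo holomorphic terms. Lemma~\ref{lem:van} shows that $G=0$ and that $F$ is
determined by its poles.

The curvature $R_{kijl}$ of $\Pi$ is now the alternation in $k,i$ of
\begin{equation}\label{eq:curv}
\partial_kF_{ijl}+F_{ijm}F_{kml}+\delta_{ij}C_{kl},\qquad
C_{kl}=\partial_ka_l+a_mF_{kml}+a_ka_l.
\end{equation}
The first term contributes only the types $(3,1)$ and $(2)$. The second gives
an algebraic curvature tensor, with types $(2,2)$, $(2)$, and $(0)$. Hence the
component of type $(1,1)$ is $\delta_{ij}\eta_{kl}-\delta_{kj}\eta_{il}$, where
$\eta$ is the skew part of $\partial_ka_l$.

Suppose that the projective connection is flat. Then $R_{kijl}=0$ for
$l\notin\{i,j,k\}$ in every orthonormal frame, and the same holds for each
isotypic component. Taking $i=j$ and $i,k,l$ distinct gives $da=0$. Since $\D$
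is simply connected, $-(n+2)a=d\log\Phi$, where $\Phi$ has weight $n+2$ and
divisor $\sum\kappa_HH$. A power of $\Phi$ is invariant up to a character. This
character has finite order, because $\Gamma$ has property~(T).

Conversely, let $F$ and $\Phi$ be given. By \eqref{eq:res}, the connection
\eqref{eq:Pi} has exponents $\kappa$. Its projective Weyl tensor is modular of
weight two. By \eqref{eq:curv} it involves only the types $(3,1)$, $(2,2)$, and
$(2)$, because $a$ is closed and a tensor of constant curvature has no Weyl
part. To see that it has no poles, choose the representative \eqref{eq:pole} to
be invariant under the reflection. Write it as $-\kappa_H\pi\,dz_n/z_n+\Pi_0$,
where $\pi$ is the projection to the last coordinate. The only possible pole of
the curvature comes from $(dz_n/z_n)\wedge[\pi,\Pi_0]$. The coefficients of
$dz_1,\ldots,dz_{n-1}$ in $[\pi,\Pi_0]$ are odd in $z_n$, so there is no pole.
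The Weyl tensor therefore vanishes by Lemma~\ref{lem:van}.
\end{proof}

\subsection{The family of integrable systems}
Equations \eqref{eq:cod} and \eqref{eq:gauss} below are the Codazzi and Gauss
equations of a conformally flat projective hypersurface; compare \cite{SY89}.
The point is that each of them is homogeneous in $F$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemma~\ref{lem:face} and Proposition~\ref{prop:dec} give $\Phi$ and (2). Let
$D_H$ run over the branch divisors of $X$. Then
\[
K_X+\sum\tfrac12D_H=n\mathcal L,\qquad
K_X+\sum\bigl(1-\tfrac1{p_H}\bigr)D_H=(n+1)\varphi^*\mathcal L_\B,\qquad
\sum\tfrac12\kappa_HD_H=(n+2)\mathcal L.
\]
These relations give $\varphi^*\mathcal L_\B=2\mathcal L$, which completes (1).

We prove (3). Scale the $n+1$ homogeneous coordinates of the developing map so
that their Wronskian is $\Phi^{-1/(n+2)}$. They have weight $-1$, since the
Wronskian of $n+1$ functions of weight $-1$ again has weight $-1$, up to sign.
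The trace of $\Pi$ is $a$, the logarithmic differential of this Wronskian. So
the coordinates form a basis of solutions of a system
\begin{equation}\label{eq:ball}
\partial_i\partial_ju=(F_{ijk}+\delta_{ij}a_k)\partial_ku+P_{ij}u
\end{equation}
with $P$ symmetric. Its integrability implies that
\[
\partial_kF_{ijl}+F_{ijm}F_{kml}+\delta_{ij}C_{kl}+P_{ij}\delta_{kl}
\]
is symmetric in $i,k$. Write $P=Q+B+b\,\delta$ and $C=Q-B-b\,\delta$, where $Q$
and $B$ are symmetric and $B$ is trace-free. Alternate in $i,k$, and separate
the parts which are symmetric and skew in $j,l$. This shows that each of
\begin{gather}
\partial_kF_{ijl}+B_{ij}\delta_{kl}-\delta_{ij}B_{kl},\label{eq:cod}\\
F_{ijm}F_{kml}+Q_{ij}\delta_{kl}+\delta_{ij}Q_{kl}\label{eq:gauss}
\end{gather}
is symmetric in $i,k$. Contracting $k$ with $l$ gives
\[
B_{ij}=-\frac1n\partial_kF_{ijk},\qquad
[Q_{ij}]_0=\frac1{n-2}[F_{ikl}F_{jkl}]_0.
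\]

Put $F_{jl}=F_{ijl}dz_i$, $B_j=B_{ij}dz_i$, and $Q_j=Q_{ij}dz_i$. For a $1$-form
$\beta$, consider the system
\begin{equation}\label{eq:first}
\begin{aligned}
du&=u_j\,dz_j,\\
du_j&=(t^2Q_j+tB_j)\,u+tF_{jl}\,u_l+w\,dz_j,\\
dw&=\beta\,u+(t^2Q_l-tB_l)\,u_l.
\end{aligned}
\end{equation}
Let $\omega$ be its matrix, with indices $0,1,\ldots,n,\infty$, and put
$\Omega=d\omega-\omega\wedge\omega$. By the symmetry of $F,B,Q$, the row
$\Omega_{0*}$ and the entries $\Omega_{j\infty}$ vanish. By \eqref{eq:cod} and
\eqref{eq:gauss}, the entries $\Omega_{jl}$ vanish for every $t$.

First take $\beta=0$, and write $\Omega_{j0}=S_j(t)$. This is a polynomial in
$t$ of degree at most three without constant term, and
$\Omega_{\infty j}=S_j(-t)$. The $(j,l)$ entry of the Bianchi identity
$d\Omega=\omega\wedge\Omega-\Omega\wedge\omega$ reads
\[
dz_j\wedge S_l(-t)=dz_l\wedge S_j(t).
\]
Hence $\Xi_{jl}(t)=dz_j\wedge S_l(t)+dz_l\wedge S_j(t)$ is even in $t$, and so
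$\Xi(t)=t^2\,\Xi(1)$.

For a solution $u$ of \eqref{eq:ball}, put $u_j=\partial_ju$ and
$w=a_ku_k+bu$. By the definition of $C$, these functions satisfy
\eqref{eq:first} with $t=1$ and a form $\beta=\beta_1$ independent of $u$.
Therefore $S_j(1)=dz_j\wedge\beta_1$, which gives $\Xi(1)=0$. Thus $\Xi(t)=0$
for all $t$. By the exactness of the Koszul complex,
$S_j(t)=dz_j\wedge\beta_t$ for some $1$-form $\beta_t$.

Now take $\beta=\beta_t$. All rows of $\Omega$ except possibly the last are
zero. The Bianchi identity gives $dz_j\wedge\Omega_{\infty*}=0$ for all $j$, so
$\Omega=0$ because $n\geq3$. The first two lines of \eqref{eq:first} are
equivalent to $\mathcal E_t$, and the third follows from them by
differentiation. Hence $\mathcal E_t$ is integrable of rank $n+2$, and
$\mathcal E_1$ contains \eqref{eq:ball}.

It remains to check that $\mathcal E_t$ does not depend on the flat chart.
Write its operator as $D_0+tD_1+t^2D_2$. The trace-free Hessian $D_0$ is
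invariant in weight $-1$; its solutions are the functions $(\lambda,Z)$ with
$\lambda\in L_\C$. The term $D_2$ is a tensor. The operator $D_0+D_1+D_2$ is
invariant up to a term of order zero. That term vanishes, because the operator
kills the solutions of \eqref{eq:ball} in every chart. Hence $D_1$ is invariant
as well.
\end{proof}

\section{The dimension of a Janus-like variety}\label{sec:dim}

In this section $X$ has a ball face. A root or mirror is \emph{active} if
$\kappa_H>0$, and then $\kappa_H\geq1/3$. Active roots exist, because a modular
form of positive weight has zeros.

If $r\perp Z$ and $e\in L_\Q$ is isotropic, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:horo}
(r,e)^2\leq2\,|(r,r)|\,\frac{|(e,Z)|^2}{(Z,\overline Z)}.
\end{equation}
The norms of roots are bounded. So only mirrors with $r\perp e$ meet the region
where $|(e,Z)|^2/(Z,\overline Z)$ is small.

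Let $J\subset L_\Q$ be an isotropic plane with basis $e_1,e_2$. Let $e_1',e_2'$
be a dual basis of another rational isotropic plane, and let $K$ be the
orthogonal complement of these four vectors. It is negative definite of
dimension $m=n-2$. In the flat chart given by $e_1,e_1'$, write
\[
\zeta=\tau e_2'+z+\sigma e_2,\qquad z\in K_\C.
\]
We orient the basis so that $\Im\tau>0$.

\subsection{Root systems at the boundary}
The next lemma rests on a quartic identity. A similar identity appears in the
theory of elliptic solutions of the WDVV equations \cite{Str10}.

\begin{lem}\label{lem:design}
Suppose that $n\geq7$ and that $J^\perp$ contains an active root. Then
$m\in\{6,7,8\}$, and the active reflections fixing $J$ pointwise generate the
Weyl group of type $E_m$ on $J^\perp/J\cong K$.
\end{lem}

\begin{proof}
Consider the cubic form $T=F+3a\cdot(d\zeta,d\zeta)$. It is invariant under the
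stabilizer of $e_1$. By \eqref{eq:res}, its polar part along the mirror $H$ of a
root $r\perp e_1$ is
\[
-\kappa_H\frac{(r,dZ)^3}{(r,r)(r,Z)}.
\]
Fix $\tau$. The elements of $\Gamma$ which act trivially on $J$ and $J^\perp/J$
have the form
\[
(z,\sigma)\longmapsto
\bigl(z+\lambda_1\tau+\lambda_2,\ \sigma-(\lambda_1,z)+\text{constant}\bigr),
\]
where $(\lambda_1,\lambda_2)$ runs over a lattice in $K\oplus K$. They include a
translation in $\sigma$. Put $\alpha(z)=\Im z/\Im\tau$. For $x\in K_\R$, the
vector field $\xi=\partial_x-(\alpha(z),x)\partial_\sigma$ is invariant under
these maps.

Let $\psi(z)$ be the mean of $T(\xi,\xi,\xi)$ over $\Re\sigma$, for $\Im\sigma$
large. By \eqref{eq:horo} and Cauchy's theorem, it does not depend on
$\Im\sigma$, and it is singular only along mirrors of roots in $J^\perp$. It is
periodic in $z$.

Let $y\in K$ be nonzero and rational, with $(x,y)=0$. On a general line
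$z_0+\C y$ the function $(\alpha(z),x)$ is constant. So $\psi$ restricts to an
elliptic function on this line. A mirror with normal vector $\bar r\in K$
contributes the residue
$-\kappa_H(\bar r,x)^3/\bigl((\bar r,\bar r)(\bar r,y)\bigr)$. The mirrors with a
given normal direction form a periodic family, and they meet the line with
density proportional to $(\bar r,y)^2$. The residue theorem gives
\[
\sum_{\bar r}w_{\bar r}\,(\bar r,x)^3(\bar r,y)=0.
\]
Here $\bar r$ runs over the finitely many directions of active roots. The
weights $w_{\bar r}$ are positive, independent of $x$ and $y$, and invariant under
the finite reflection group $W$ which these directions generate. By continuity
the identity holds whenever $x\perp y$. It says that the gradient of
$\sum w_{\bar r}(\bar r,x)^4$ is parallel to $x$. Therefore
\begin{equation}\label{eq:quartic}
\sum_{\bar r}w_{\bar r}\,(\bar r,x)^4=c\,(x,x)^2,\qquad c>0.
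\end{equation}

The right-hand side is not a sum of functions on two complementary orthogonal
subspaces. So $W$ is irreducible of rank $m\geq5$, and it is crystallographic. Put
$p_k=\sum x_i^k$. For type $A_m$ we have
$\sum_{i<j}(x_i-x_j)^4=(m+1)p_4+3p_2^2$ on $p_1=0$. For types $B_m$ and $D_m$ we
have
\[
\sum_{i<j}\bigl((x_i+x_j)^4+(x_i-x_j)^4\bigr)=2(m-4)p_4+6p_2^2,
\]
and the other roots of $B_m$ add a positive multiple of $p_4$. These types
contradict \eqref{eq:quartic}, and only $E_6,E_7,E_8$ remain.
\end{proof}

\subsection{Weyl vectors and the weight}
We exclude the exceptional types by computing the weight of $\Phi$. The use of
Weyl vectors follows Gritsenko and Nikulin \cite{GN98}.

\begin{thm}\label{thm:bound}
If $X$ has a ball face, then $n\leq6$.
\end{thm}

\begin{proof}
Suppose that $n\geq7$. By Meyer's theorem, an active root is orthogonal to a
rational isotropic plane $J$. Lemma~\ref{lem:design} applies to every such plane.
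Let $h\in\{12,18,30\}$ be the Coxeter number of $E_m$.

\emph{Step 1: normalization.}
Two roots whose mirrors meet at the angle $\pi/3$ are conjugate under the group
generated by their reflections. Hence all active roots in $J^\perp$ are conjugate
under elements of $\Gamma$ fixing $J$ pointwise. Let $\Delta$ be their
$\Gamma$-orbit, and let $\kappa$ be their exponent. Rescale the form so that they
have norm $-2$. Inner products in $\Delta$ are then integers, since the vectors
are primitive and their reflections preserve $L$.

Lift a simple system of $E_m$ to roots $r_1,\ldots,r_m\in\Delta\cap J^\perp$. They
generate a finite root system $R$, with highest root $\theta$, and we take $K$ to
be its span. The set $\Lambda=\{e\in J\mid r+e\in\Delta\}$ does not depend on
$r\in R$. Reflecting such roots in one another shows that $\Lambda$ is a group. It
is a lattice of rank two, because $\Gamma$ is arithmetic. The active roots in
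$J^\perp$ thus form the set $R+\Lambda$. Let $e_1,e_2$ be any oriented basis of
$\Lambda$. The corresponding mirrors are
\[
(r,z)\in\Z+\Z\tau\qquad(r\in R).
\]

\emph{Step 2: the Weyl vector.}
Let $\Psi=\Phi^N$ be a holomorphic modular form with trivial character, and put
$\mu=N\kappa$. The active roots in $e_1^\perp$ project to
$M=\langle e_1,e_1'\rangle^\perp$ and divide the positive cone of $M_\R$ into
chambers. Let $\mathcal C$ be the chamber at the cusp $e_2$ whose walls through
this cusp are $r_1,\ldots,r_m$ and $r_0=e_2-\theta$. We orient walls $s$ by
$(s,\mathcal C)>0$. Distinct walls then have nonnegative inner product.

By \eqref{eq:horo}, $\Psi$ has no zeros when $\Im\zeta$ lies in $\mathcal C$ and has
large norm. On this tube,
\[
\Psi=\e\bigl(\mu(\rho,\zeta)\bigr)\exp(\text{periodic function})
\]
for some $\rho\in M_\R$. Let $s$ be a wall which is conjugate to $r_1$ under the
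stabilizer of $e_1$. The zeros of $\Psi$ above it are those of
$\bigl(1-c\,\e((s,\zeta))\bigr)^\mu$ with $|c|=1$. So crossing the wall replaces
$\rho$ by $\rho+s$. By symmetry it also replaces $\rho$ by its reflection
$\rho+(\rho,s)s$. Hence $(\rho,s)=1$. Applying this to $r_0,\ldots,r_m$ gives
\[
\rho=he_2'+\rho_R+Ae_2,\qquad(\rho_R,r_i)=1\quad(1\leq i\leq m),
\]
with $\rho_R\in K$ and $A\in\R$.

The mean of $\log|\Psi|$ over $\Re\zeta$ is a convex function of $y=\Im\zeta$.
It therefore dominates $-2\pi\mu(\rho,y)+\text{constant}$ on the whole positive
cone. By the Koecher principle it is bounded above on each translate of the cone
by an interior point. Thus $\rho$ lies in the closed positive cone. Since
$(\rho_R,\rho_R)=-mh(h+1)/12$, we obtain
\begin{equation}\label{eq:A}
A\geq\frac{m(h+1)}{24}\geq\frac{h+1}4.
\end{equation}

\emph{Step 3: we have $A=h+1$.}
The vector $e_2'+Se_2$ lies in $\overline{\mathcal C}$ for large $S$. Let $S$
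decrease to $0$. If the vector leaves $\overline{\mathcal C}$, let $s$ be a wall
which it crosses. Then $s$ and $r_1$ span a negative definite plane. By Meyer's
theorem they are orthogonal to a common rational isotropic vector of $M$. If the
vector never leaves, then $e_2'$ is a cusp of $\mathcal C$. By Step~1, applied to
the plane $\langle e_1,e_2'\rangle$, this cusp lies on $m+1$ walls. Let $s$ be the
one different from $r_1,\ldots,r_m$.

In both cases $s$ and $r_1$ are orthogonal to a rational isotropic plane
containing $e_1$. By Steps~1 and~2, $s$ comes from $\Delta$ and $(\rho,s)=1$. Write
\[
s=je_2'-\varpi+ce_2,\qquad \varpi\in K,\quad j>0,\quad c\leq0.
\]
Let $\langle\ ,\ \rangle=-(\ ,\ )$ on $K$. Then $\varpi$ is a dominant weight and
$\langle\varpi,\varpi\rangle=2+2jc\leq2$. So $\varpi$ is zero, minuscule, or equal
to $\theta$. Put $d=(s,r_0)\in\Z_{\geq0}$ and $b=(\rho_R,\varpi)$. The number $b$ is
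$8$ or $27/2$ for a minuscule weight of $E_6$ or $E_7$, and it is $h-1$ for
$\theta$. Solving $(\rho,s)=1$ gives the following table.
\[
\begin{array}{c|c|c}
\varpi&j&A\\ \hline
0&d&1/j+h/j^2\\
\text{minuscule}&d+1&(1+b)/j+(h-b)/j^2\\
\theta&d+2&h/j
\end{array}
\]
In each row, $d\geq3$ contradicts \eqref{eq:A}.

The Coxeter diagram of $s,r_0,\ldots,r_m$ has no subdiagram of type $\widetilde A$
or $\widetilde D$. Indeed, its null vector and $e_1$ would span a rational
isotropic plane. By Lemma~\ref{lem:design} and Step~1, the subdiagram would then be
contained in a diagram of type $\widetilde E_m$, which is impossible. Now $d=2$
gives $\widetilde A_1$. The case $d=1$, $\varpi\neq0$ gives a cycle. The case $d=0$,
$\varpi=\theta$ gives a subdiagram of type $\widetilde D$. In the remaining cases
$j=1$, and the table gives $A=h+1$.

\emph{Step 4: the weight.}
Divide $\Psi$ by $\prod_{r\in R^+}(r,z)^\mu$ and restrict to $z=0$. The result is a
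modular form in $(\tau,\sigma)$ of weight $N(n+2)+\mu mh/2$. For $\Im\sigma$ large
it has no zeros, and it is $\e(\mu(A\tau+h\sigma))$ times the exponential of a
periodic function. Let $g(\tau)$ be its leading Fourier coefficient in $\sigma$.
This is a modular form of the same weight for a subgroup of finite index in
$\SL(\Lambda)=\SL_2(\Z)$. By Hurwitz's theorem it has no zeros in the upper half
plane, and its order at infinity is $\mu A=\mu(h+1)$.

The basis of $\Lambda$ was arbitrary, so $g|\gamma$ has the same order for every
$\gamma\in\SL_2(\Z)$. The valence formula gives
$N(n+2)+\mu mh/2=12\mu(h+1)$. For $m=6,7,8$ this says, respectively,
\[
10=120\,\kappa,\qquad11=165\,\kappa,\qquad12=252\,\kappa.
\]
Each equation contradicts $\kappa\geq1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The bound is Theorem~\ref{thm:bound}. Examples are given by \cite{Hun90,HW94} for
$n=3$, by Theorem~\ref{thm:C} for $n=4$, and by Proposition~\ref{prop:examples} for
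$n=5,6$.

Ma \cite[Corollary~1.9]{Ma18} proved that, up to scaling, only finitely many
lattices with $n\geq4$ carry a holomorphic modular form which vanishes only on
mirrors and whose ratio of vanishing order to weight is at most a given constant.
For $\Phi^N$ this ratio is at most $1/(n+2)\leq1/6$.
\end{proof}

\section{Theta lifts and cubic surfaces}\label{sec:cubic}

\subsection{A theta lift with values in cubic forms}
We use the regularized integrals of Harvey--Moore \cite{HM96} and Borcherds
\cite{Bor98}. Input forms of the weight considered here occur in the prepotentials
of \cite{HM96}. The proof of holomorphy is modeled on \cite{BF04}.

Let $f$ be a $\Gamma$-invariant weakly holomorphic modular form of weight $-1-n/2$
for the Weil representation of $L$. For $\lambda\in L^\vee$, let $c(\lambda)$ be the
coefficient of $q^{\lambda^2/2}$ in the component $f_{\lambda+L}$. Write
$\lambda=\lambda_++\lambda_-$, where $\lambda_+$ is the projection to the positive
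plane defined by $Z$. Let $P(\lambda_-)=[(\lambda_-,\cdot)^3]_0$, a cubic form on
$Z^\perp/\C Z$. For $\tau=u+iv$, put
\[
\psi_\lambda(v)=\frac{P(\lambda_-)}{(\lambda,Z)}e^{-2\pi v\lambda_+^2},\qquad
\Theta_1=\sum_{\lambda\in L^\vee}v^2\,\partial_v\psi_\lambda(v)\,
q^{-\lambda^2/2}\,\mathfrak e_\lambda.
\]
Since $\lambda_+^2=2|(\lambda,Z)|^2/(Z,\overline Z)$, the series $\Theta_1$ is smooth
in $Z$. Let $\mathcal F_T$ be the standard fundamental domain truncated at height
$T$. Using the bilinear pairing of components, define
\begin{equation}\label{eq:lift}
F_f=\lim_{T\to\infty}\int_{\mathcal F_T}\langle f,\Theta_1\rangle\,\frac{du\,dv}{v^2}.
\end{equation}

\begin{prop}\label{prop:lift}
The lift $F_f$ is a meromorphic modular tensor of type $(3)$ and weight one. Its
poles lie on rational hyperplanes. Along such a hyperplane $H=\{z_n=0\}$ its polar
part is $-\kappa_H[dz_n^3]_0/z_n$, where
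\[
\kappa_H=\sum_{\lambda\in L^\vee,\ \lambda\perp H}c(\lambda)\,\lambda^2.
\]
\end{prop}

\begin{proof}
Up to a factor independent of $\tau$, the series $\Theta_1$ is $v^2$ times the
Siegel theta series of $L(-1)$ for the harmonic polynomial
$P(\lambda_-)\overline{(\lambda,Z)}$ of bidegree $(3,1)$. By
\cite[Theorem~4.1]{Bor98} it has weight $n/2+1$, so the integrand is invariant. The
region $v\leq1$ contributes a smooth function of $Z$. The region $v\geq1$
contributes the locally uniformly convergent series
$-\sum_{\lambda\neq0}c(\lambda)\psi_\lambda(1)$. This gives the stated singularities,
up to locally bounded terms.

It remains to prove that $\bar\partial F_f=0$ away from these hyperplanes. Vary
$\overline Z$ in a direction $\eta$ orthogonal to $Z$ and $\overline Z$. Then
\[
\bar\partial_\eta\psi_\lambda=\frac{4\pi v}{(Z,\overline Z)}
\Bigl(-(\lambda,\eta)P(\lambda_-)-\frac1{4\pi v}\partial_\eta P(\lambda_-)\Bigr)
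e^{-2\pi v\lambda_+^2}.
\]
The expression in parentheses is obtained by applying $\exp(-\Delta/8\pi v)$ to the
polynomial $-(\lambda,\eta)P(\lambda_-)$ of bidegree $(4,0)$. Here $\Delta$ is the
Euclidean Laplacian. By the same theorem,
$\Theta_2=\sum_\lambda\bar\partial_\eta\psi_\lambda\,q^{-\lambda^2/2}\mathfrak e_\lambda$
has weight $n/2+3$. Termwise differentiation gives
$\bar\partial_\eta\Theta_1=-2iv^2\partial_{\bar\tau}\Theta_2$. Since $f$ is
holomorphic, Stokes' theorem yields
\[
\bar\partial_\eta F_f=\lim_{T\to\infty}\sum_{\lambda\neq0}
c(\lambda)\,\bar\partial_\eta\psi_\lambda(T)=0.\qedhere
\]
\end{proof}

\subsection{The ball face given by cubic surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use the description of the divisors in \cite[Section~5]{MN26}. The group
$\Gamma$ has two kinds of roots, both of divisibility two. Those of norm $-2$ define
the conic divisor, and those of norm $-4$ define the divisors of concurrent triples.

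By \cite[Theorem~2.2]{MN26}, the Coble map to the ball quotient for marked cubic
surfaces is an open immersion outside a subset of codimension two. The branch
divisors of this ball quotient are the components of the discriminant, each of order
three \cite{ACT02}. On the Coble fourfold they give exactly the two kinds of divisors
above. The Gale involution corresponds to a reflection in $W(E_6)$ \cite{DO88}, and
its only fixed divisor on the Coble fourfold is the conic divisor. Dividing both
sides by this involution gives a ball face of $X$, with
\[
(p_H,\kappa_H)=(6,\tfrac23)\ \text{ for norm }-2,\qquad
(p_H,\kappa_H)=(3,\tfrac13)\ \text{ for norm }-4.
\]
On $\D$, the form $v_8$ vanishes doubly on the first kind of mirror and
$\widetilde v_{10}$ vanishes simply on the second. They have no other zeros. Hence
$\Phi^3=v_8\widetilde v_{10}$, up to a constant.

The theta decomposition of $\phi$ is an input form $f$ of weight $-3$ for $L$. It is
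invariant under $\O^+(L)$, because $\phi$ is symmetric in $z_1,z_2$. Put
$\zeta_i=\e(z_i)$. From $\phi_{-2,1}=\zeta-2+\zeta^{-1}+O(q)$ and
$\phi_{0,1}=\zeta+10+\zeta^{-1}+O(q)$ we obtain
\[
\phi=-\tfrac16(\zeta_1+\zeta_1^{-1})(\zeta_2+\zeta_2^{-1})
-\tfrac23(\zeta_1+\zeta_1^{-1}+\zeta_2+\zeta_2^{-1})+\tfrac{10}3+O(q).
\]
So $c(\lambda)=-2/3$ for $\lambda^2=-1/2$ and $c(\lambda)=-1/6$ for $\lambda^2=-1$.
All other coefficients with $\lambda^2<0$ vanish. These vectors $\lambda$ are the
halves of the roots of the two kinds. Proposition~\ref{prop:lift} gives the exponents
$2/3$ and $1/3$. By the uniqueness in Theorem~\ref{thm:A}(2), $F=F_f$.
\end{proof}

\begin{rem}
In the example of Hunt and Weintraub, all $\kappa_H$ equal $1$. The same argument
shows that $\Phi$ is the product of the ten even theta constants, which has weight
$5=n+2$, and that $F$ is the lift of $-\phi_{-2,1}$. A five-dimensional deformation
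of the monodromy in genus two is known from the work of Jones \cite{Jon87}. We have
not compared it with $\mathcal E_t$.
\end{rem}

\appendix
\section{On the dimensions five and six}\label{app}

The $K3$ surfaces with an automorphism of order three used below belong to the
classification in \cite{AS08}.

\begin{prop}\label{prop:examples}
Let $L=U^{\oplus2}\oplus D_4(-1)$. Then $X=\D/\O^+(L)$ has a ball face. So does the
quotient of the mirror of a $(-2)$-vector by its stabilizer.
\end{prop}

\begin{proof}
Let $a(t)=a_0+a_1t+a_2t^2$ and $b(t)=b_0+b_1t+b_2t^2+b_3t^3+t^4$. Consider
\[
S:\ y^2=x^3+t^2a(t)x+t^3b(t),\qquad S':\ y^2=x^3+a(s^3)x+b(s^3).
\]
A polarization by $U\oplus E_8(-1)\oplus D_4(-1)$, up to triality, amounts to an
elliptic fibration with a section, a fiber of type $II^*$, and a second nonreduced
fiber. Placing these fibers at $\infty$ and $0$ gives $S$. The Torelli theorem and
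the surjectivity of the period mapping \cite{Dol96} therefore identify $X$ with
\[
\P(2,3,5,6,8,9,12)\setminus\{a_0=a_1=b_0=b_1=b_2=0\},
\]
with coordinates $(a_2,b_3,a_1,b_2,a_0,b_1,b_0)$. The weighted action is free in
codimension one. There are two orbits of roots. Those of norm $-4$ give the divisor
$D_1=\{4a_0^3+27b_0^2=0\}$, where the fiber $I_0^*$ becomes $I_1^*$. Those of norm
$-2$ give the divisor $D_2$, whose general member has a node with $t\neq0,\infty$.

Let $X^\circ\subset X$ be the complement of $\{a_0=a_1=b_0=b_1=0\}$, which has
codimension four. Over $X^\circ$, the surface $S'$ is a $K3$ surface with at worst
rational double points. It is smooth off $D_1\cup D_2$. The automorphism
$g:s\mapsto e^{2\pi i/3}s$ is non-symplectic. On a general member it fixes the
elliptic curve $s=0$ and three points. By the Lefschetz formula, its coinvariant
lattice has rank $14$. The periods therefore lie in a ball $\B^6$. Let $\Gamma'$ be
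the arithmetic group induced by the centralizer of $g$ in $\O(H^2(S',\Z))$.

By simultaneous resolution, the period mapping is a morphism
$\varphi:X^\circ\to\B^6/\Gamma'$. Its fibers are finite, by the Torelli theorem and
because a $K3$ surface has only countably many elliptic fibrations and
automorphisms. In particular $\varphi$ is dominant. For a very general member, the
N\'eron--Severi lattice is the invariant lattice, so the period determines the pair
$(S',g)$. This pair determines the fibration through its fixed curve, and hence
determines $(a,b)$ up to scaling. Thus $\varphi$ is birational. By Zariski's Main
Theorem it is an open immersion.

The branch order of $\B^6\to\B^6/\Gamma'$ along a divisor of $X^\circ$ is the order of
the local projective monodromy. This is trivial off $D_1\cup D_2$. Along $D_2$, three
nodes permuted by $g$ are smoothed transversally, and the monodromy is a complex
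reflection of order two. Along $D_1$, the local equation is $xy=s^3+\varepsilon$, and
the monodromy is a complex reflection of order three. Hence $\varphi$ is a ball face.

The normalization of $D_2$ is the quotient of a $(-2)$-mirror $H$ by its stabilizer.
Outside a subset of codimension two, $\varphi$ embeds it in the quotient of a ball
mirror $H'\cong\B^5$ by its stabilizer. We compare the branch divisors of these two
quotients. Off $D_1$ they agree, because $\varphi$ is an isomorphism of orbifolds
there.

Consider a divisor lying over $D_1\cap D_2$, and the two local groups acting on the
normal planes of dimension two. The orthogonal group contains reflections in roots of
norms $-2$ and $-4$. Their mirrors meet at the angle $\pi/2$ or $\pi/4$, so the group
contains $-1$. The unitary group contains the reflection in $H'$ and a reflection of
order three. Either these commute, or they generate an irreducible non-real reflection
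group of rank two, which contains a nontrivial scalar. On both sides, therefore, some
element preserves the mirror and acts nontrivially on it. The divisor is a branch
divisor of both quotients, which proves the second assertion.
\end{proof}

\end{document}
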